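\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\SRF}{\mathrm{SRF}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Stability of MUSIC and ESPRIT for Multi-snapshot Spectral Estimation}
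\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the mean-square stability bounds of Li, Zhu, Gao and Liao for multi-snapshot MUSIC and ESPRIT in sub-Gaussian noise. We complete a square in the empirical covariance matrix and apply Weyl's inequality. This shows that the Fourier matrix lies close to the empirical signal space, with a bound that does not involve its conditioning. The results for both algorithms follow from this one estimate, and for ESPRIT we obtain the large-SNR rate without the large-SNR hypothesis. The constant in that rate was originally stated to depend on the noise class alone. We show that in general it must grow with the number of sources, and we give conditions under which it does not. The accompanying Cram\'er-Rao lower bound is reduced to Rolle's theorem.
\end{abstract}

\section{Introduction}

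\subsection{Problem formulation and motivation}

Multi-snapshot spectral estimation asks for the locations $\Omega=\{\omega_j\}_{j=1}^S\subseteq\T:=\R/\mathbb{Z}$ of $S$ point sources, given $L$ snapshots
\[
\y(t_\ell)=\Phi\x(t_\ell)+\e(t_\ell)\in\C^M,\qquad \ell=1,\dots,L,
\]
from a uniform array of $M$ sensors. Here $\x(t_\ell)\in\C^S$ holds the unknown amplitudes, $\e(t_\ell)$ is noise, and
\[
\Phi_{k,j}=z_j^k,\qquad z_j:=e^{-2\pi i\omega_j},\qquad 0\le k\le M-1 .
\]
We write $\Delta:=\min_{j\ne k}|\omega_j-\omega_k|_\T$ for the minimum separation, with $\Delta:=1/2$ if $S=1$. The super-resolution factor is $\SRF:=1/((M-1)\Delta)$.

Two standard algorithms for this problem are MUSIC \cite{schmidt} and ESPRIT \cite{roy}. Li, Zhu, Gao and Liao \cite{lzgl} bounded their errors in terms of the signal-to-noise ratio (SNR)
\[
\xi:=\frac{\sigma_S^2(\Phi)\lambda_S(X)}{M}\,\frac{L}{\nu^2},
\]
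where $X$ is the amplitude covariance matrix and the noise has variance $\nu^2$ and sub-Gaussian parameter $\tau$. For the noise-space correlation $\hat\calR$ of MUSIC and the output $\hat\Omega$ of ESPRIT, their main results \cite[Theorems IV.5 and IV.6]{lzgl} are
\begin{align}
\E\|\hat\calR-\calR\|_\infty^2&\le C_\tau/\xi,\label{eq:old1}\\
\E\md(\hat\Omega,\Omega)^2&\le\frac{16^{S+2}S^3M}{\sigma_S^2(\Phi)}\,\frac{C_\tau}{\xi},\label{eq:old2}\\
\E\md(\hat\Omega,\Omega)^2&\lesssim 1/\xi\quad\text{at large SNR}.\label{eq:old3}
\end{align}
Large SNR means that, for a sufficiently large $D_\tau$,
\begin{equation}\label{eq:oldsnr}
\xi\ge D_\tau\max\Big(1,\frac1\rho,\frac1{\rho^2}\Big),\quad
\rho:=\frac{4^{S+2}\sigma_S^2(\Phi)\Delta}{\sqrt6\,S^2M}.
\end{equation}
The proofs rest on the singular subspace theory of Cai and Zhang \cite{cai} and on several lemmas from \cite{llf}. Our aim is to derive all three bounds from textbook tools.

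\subsection{Main results}

\begin{enumerate}[(a)]
\item We bound the residual $\|(I-P_{\hat U})\Phi\|_2$, where $\hat U$ is the empirical signal space (Theorem \ref{thm:res}). The proof uses one algebraic identity, Weyl's inequality, and the standard estimate for the singular values of a sub-Gaussian matrix. Inequality \eqref{eq:old1} is an immediate consequence (Theorem \ref{thm:music}).

\item For ESPRIT we deduce that, whether or not \eqref{eq:oldsnr} holds,
\begin{equation}\label{eq:new}
\E\md(\hat\Omega,\Omega)^2\le 4^{S+1}S^2\,C_\tau/\xi
\end{equation}
(Theorem \ref{thm:esprit}). This contains both \eqref{eq:old2} and \eqref{eq:old3}, with one necessary qualification. The constant in \eqref{eq:old3} is printed in \cite{lzgl} as depending on $\tau$ only, although the proof there carries a factor $16^{S+2}$, which exceeds ours. The printed form is false (Proposition \ref{prop:counter}). We do obtain a constant depending on $\tau$ only when $M\ge S^2$ and $\xi\gtrsim_\tau\Delta^{-2}$.

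\item We prove the Cram\'er-Rao bound (CRB) of \cite{lzgl} by Rolle's theorem, with an explicit constant and no smallness condition on the spacing (Theorem \ref{thm:crb}).
\end{enumerate}

\subsection{Comparison and connection to other works}

The analyses in \cite{llf,lzgl,yang} pass through the angle between the true and empirical signal spaces. Remark \ref{rem:angle} explains why this angle alone does not give \eqref{eq:old3}.

The closest work is that of Huang and Liu \cite{hl}. They analyze ESPRIT in the basis $P_{\hat U}\Phi$, where its matrix is a small perturbation of a diagonal unitary matrix. We take this step from them: the first assertion of Lemma \ref{lem:match} is their Lemma 2.4 up to constants, and we include its proof. Their Theorem 3.3 is a high-probability bound for Gaussian noise and sufficiently many snapshots.

Our simplification over \cite{hl} is in the estimate of the residual, which is the longer part of their argument. In \cite[Lemma A.2]{hl}, the residual is bounded in Frobenius norm. That proof expands the optimality inequality of the truncated SVD, applies von Neumann's trace inequality, bounds the difference of the projections by the residual itself, and solves the resulting inequality. One application of Weyl's inequality replaces these four steps. It requires no snapshot threshold, so mean-square bounds follow by integration. It also controls the spectral norm and so avoids a factor $S$ in the squared residual, a loss that \eqref{eq:old1} does not allow.

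The two ingredients of our estimate have precedents in statistics. A decomposition like \eqref{eq:square} is used for heteroskedastic PCA by Zhou and Chen \cite{zhou}, and \eqref{eq:weyl} is a Hermitian case of the perturbation projection bound of Luo, Han and Zhang \cite{luo}. In Lemma \ref{lem:kappa}, the bound $2^S$ is essentially \cite[Lemma 3]{llf}. The refinement for $M\ge S^2$ uses a classical Chebyshev construction for Hal\'asz's problem on polynomials with a prescribed zero, see \cite{lsv}.

The CRB for this model is due to Stoica and Nehorai \cite{stoica}. Lee \cite{lee} found its asymptotics for one clump, and \cite{lzgl} treated several clumps by Laurent series and contour integration. A recent study of the Fisher information of a single cluster is \cite{wen}.

\subsection{Organization}

Section \ref{sec:assump} fixes the model and Section \ref{sec:signal} states the residual estimate. Sections \ref{sec:stab} and \ref{sec:super} apply it to the two algorithms. Section \ref{sec:crb} gives the lower bound, and Section \ref{sec:concl} concludes. The proofs are collected in Section \ref{sec:proofs}.

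\subsection{Notation}

Singular values $\sigma_k(A)$ and eigenvalues $\lambda_k(A)$ are listed in non-increasing order. We write $\|A\|_2$ for the spectral norm, $A^\dagger$ for the pseudoinverse, and $P_A$ for the orthogonal projection onto the range of $A$. If $A$ has $M$ rows, then $A_0$ and $A_1$ consist of its first and last $M-1$ rows. The distance from $\omega$ to the nearest integer is $|\omega|_\T$. We set $\phi(\omega):=(e^{-2\pi ik\omega})_{k=0}^{M-1}$ and $D:=\diag(z_1,\dots,z_S)$, so that $\Phi_1=\Phi_0D$.

A real random variable $Z$ is of class $\calG_{\nu,\tau}$ if it has mean zero and variance $\nu^2$, and $\E e^{uZ}\le e^{\tau\nu^2u^2}$ for all real $u$. A complex variable is of this class if its real and imaginary parts are independent and of class $\calG_{\nu/\sqrt2,\tau}$. Subscripts on $\lesssim$ list the parameters on which the implied constant depends.

\section{Assumptions and covariance matrices}\label{sec:assump}

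Let $X_L$, $E_L$ and $Y_L$ have columns $\x(t_\ell)/\sqrt L$, $\e(t_\ell)/\sqrt L$ and $\y(t_\ell)/\sqrt L$, so that $Y_L=\Phi X_L+E_L$. The covariance matrices are
\[
X:=X_LX_L^*,\qquad \hat Y:=Y_LY_L^*.
\]
The amplitudes are deterministic, and all expectations refer to the noise. Our hypotheses are those of \cite{lzgl}.

\begin{assumption}\label{assump}
Let $S\le M$ and $S\le L$.
\begin{enumerate}[(a)]
\item The points $\omega_1,\dots,\omega_S$ are distinct.
\item The matrix $X$ is positive definite.
\item The $ML$ entries of $\e(t_1),\dots,\e(t_L)$ are independent complex variables of class $\calG_{\nu,\tau}$.
\item We have $0<\nu\le\sigma_S(\Phi)\sqrt{\lambda_S(X)}$.
\end{enumerate}
\end{assumption}

\section{Signal space and its empirical estimation}\label{sec:signal}

Let the columns of $U\in\C^{M\times S}$ be an orthonormal basis of the range of $\Phi$, the \emph{signal space}. Let the columns of $\hat U$ be orthonormal eigenvectors for the $S$ largest eigenvalues of $\hat Y$, with ties broken in any measurable way. They span the \emph{empirical signal space}. The $\sin\theta$ distance between these spaces is \cite[Chapter I, Theorem 5.5]{stewart}
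\[
\dist(\hat U,U)=\|P_U-P_{\hat U}\|_2=\|(I-P_{\hat U})P_U\|_2 .
\]
We work with the \emph{residual}
\[
h:=\|(I-P_{\hat U})\Phi\|_2 .
\]
Since $P_U=\Phi\Phi^\dagger$, we have $\dist(\hat U,U)\le h/\sigma_S(\Phi)$.

\begin{theorem}\label{thm:res}
Let Assumption \ref{assump} hold. There is a $C_\tau>0$, depending only on $\tau$, such that for every $t\ge1$,
\begin{equation}\label{eq:tail}
\PP\Big(h^2>\frac{C_\tau t}{4}\,\frac{M\nu^2}{L\lambda_S(X)}\Big)\le4e^{-tM}.
\end{equation}
Consequently,
\begin{equation}\label{eq:mean}
\E\dist(\hat U,U)^2\le\frac{\E h^2}{\sigma_S^2(\Phi)}\le\frac{C_\tau}{\xi}.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:pfres}. Inequality \eqref{eq:mean} recovers the signal space bound \cite[Theorem III.4]{lzgl}. From now on, $C_\tau$ denotes the constant of Theorem \ref{thm:res}.

\section{Stability of MUSIC and ESPRIT}\label{sec:stab}

\subsection{Review of MUSIC and ESPRIT}

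Let $M\ge S+1$. The noise-space correlation function and its empirical version are
\[
\calR(\omega):=\frac{\|(I-P_U)\phi(\omega)\|}{\sqrt M},\quad
\hat\calR(\omega):=\frac{\|(I-P_{\hat U})\phi(\omega)\|}{\sqrt M}.
\]
The zero set of $\calR$ is $\Omega$, and MUSIC returns the $S$ smallest local minima of $\hat\calR$.

ESPRIT computes the eigenvalues $\hat z_1,\dots,\hat z_S$ of $\hat\Psi:=\hat U_0^\dagger\hat U_1$ and returns their \emph{frequencies} $\hat\omega_j:=-\arg(\hat z_j)/2\pi$, with $\arg0:=0$. Its error is the matching distance
\[
\md(\hat\Omega,\Omega):=\min_\psi\max_j|\hat\omega_{\psi(j)}-\omega_j|_\T\le\tfrac12,
\]
where $\psi$ runs over all permutations.

\subsection{Stability bounds}

The triangle inequality gives $\|\hat\calR-\calR\|_\infty\le\|P_U-P_{\hat U}\|_2$. Hence \eqref{eq:mean} already proves the bound for MUSIC.

\begin{theorem}\label{thm:music}
If $M\ge S+1$ and Assumption \ref{assump} holds, then $\E\|\hat\calR-\calR\|_\infty^2\le C_\tau/\xi$.
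\end{theorem}

ESPRIT discards one row, and the cost of doing so is measured by
\[
\kappa:=\sigma_S(\Phi)/\sigma_S(\Phi_0).
\]

\begin{theorem}\label{thm:esprit}
Suppose that $M\ge S+1$ and Assumption \ref{assump} holds.
\begin{enumerate}[(a)]
\item \underline{Every SNR.} We have
\[
\E\md(\hat\Omega,\Omega)^2\le4S^2\kappa^2\,C_\tau/\xi .
\]
\item \underline{Large SNR.} If $\xi\ge2\kappa^2C_\tau/\Delta^2$, then
\[
\E\md(\hat\Omega,\Omega)^2\le2\kappa^2\,C_\tau/\xi .
\]
\end{enumerate}
Moreover, $\kappa\le2^S$ always, and $\kappa\le4$ if $M\ge S^2$.
\end{theorem}

The proof is in Section \ref{sec:pfesprit}. Part (a) with $\kappa\le2^S$ is \eqref{eq:new}. Since $4^{S+1}S^2\le16^{S+2}$ and $\sigma_S^2(\Phi)\le M$, it implies \eqref{eq:old2}. It also implies \eqref{eq:old3}, with a smaller factor in $S$ than the one in the proof in \cite{lzgl}.

\subsection{The constant at large SNR}

Part (b) and the bound $\kappa\le4$ serve only to remove $S$ from the constant. If $M\ge S^2$, they give
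\[
\E\md(\hat\Omega,\Omega)^2\le32C_\tau/\xi\quad\text{whenever}\quad\xi\ge32C_\tau/\Delta^2.
\]
This threshold follows from \eqref{eq:oldsnr} if $\rho\le\Delta$. Comparing the two closest columns of $\Phi$ shows that $\sigma_S^2(\Phi)\le2\pi^2M/\SRF^2$, so $\rho\le\Delta$ holds once $\SRF$ is large in terms of $S$. In this range, \eqref{eq:old3} holds exactly as printed in \cite{lzgl}. It cannot hold in that form for all $M\ge S+1$, whatever SNR threshold is imposed.

\begin{proposition}\label{prop:counter}
Let $M\ge4$ be even, $S=L=M-1$ and $X_L=I$, and let the noise be circular complex Gaussian, so that $\tau=1/2$. There is a support $\Omega$ for which ESPRIT satisfies
\[
\liminf_{\nu\to0}\ \xi\cdot\E\md(\hat\Omega,\Omega)^2\ge\frac{M}{8\pi^4}.
\]
\end{proposition}

Both Assumption \ref{assump} and \eqref{eq:oldsnr} hold in this example for all small $\nu$. The proof is in Section \ref{sec:pfcounter}.

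\begin{remark}\label{rem:angle}
The residual cannot be replaced by the $\sin\theta$ distance. Take $M=3$, $\Omega=\{\pm\omega\}$ and $0<\omega'<\omega<1/4$, and let $\hat U$ span the signal space of $\{\pm\omega'\}$. Then ESPRIT returns $\{\pm\omega'\}$. The two spaces have normal vectors $(1,-2\cos2\pi\omega,1)$ and $(1,-2\cos2\pi\omega',1)$, so
\[
\dist(\hat U,U)\le\sqrt2\,|\cos2\pi\omega-\cos2\pi\omega'|\le28\Delta\md(\hat\Omega,\Omega).
\]
Thus, for small $\Delta$, the inequality $\md(\hat\Omega,\Omega)\le4^{S+2}\dist(\hat U,U)$ fails for some $\hat U$ arbitrarily close to $U$. That inequality is a step in the proof of \eqref{eq:old3} in \cite{lzgl}, so the argument given here also closes a gap.
\end{remark}

\section{Super-resolution of MUSIC and ESPRIT}\label{sec:super}

To express these bounds in terms of $\SRF$, we use the same geometric input as \cite{lzgl}. It is needed in this section only.

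\begin{assumption}[Separated clumps]\label{assump:clumps}
Let $M\ge S^2+1$. The set $\Omega$ is a disjoint union of $R$ clumps of sizes $\lambda_1,\dots,\lambda_R$, each lying in an interval of length $1/(M-1)$. With $\lambda:=\max_r\lambda_r$, there is an $\alpha>0$ such that $\Delta\ge\alpha/(M-1)$ and $(\lambda-1)\alpha<1$. Distinct clumps are at least $\beta/(M-1)$ apart, where $\beta\ge20S^{1/2}\lambda^{5/2}\alpha^{-1/2}$.
\end{assumption}

Under this assumption, Li and Liao \cite[Theorem 2.7]{ll} proved that
\[
\sigma_S^2(\Phi)\ge\frac{M-1}{\Gamma},\qquad
\Gamma:=\sum_{r=1}^R\big(B_r\alpha^{1-\lambda_r}\big)^2,
\]
with explicit constants $B_r$ depending only on $M$ and $\lambda_r$. We substitute this bound and $\kappa\le4$ into Theorems \ref{thm:music} and \ref{thm:esprit}.

\begin{theorem}\label{thm:super}
Let Assumptions \ref{assump} and \ref{assump:clumps} hold, and set $\mathcal{B}:=C_\tau\Gamma\nu^2/(L\lambda_S(X))$. Then
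\[
\E\|\hat\calR-\calR\|_\infty^2\le2\mathcal{B},\qquad
\E\md(\hat\Omega,\Omega)^2\le128S^2\mathcal{B}.
\]
If $64\mathcal{B}\le\Delta^2$, then $\E\md(\hat\Omega,\Omega)^2\le64\mathcal{B}$.
\end{theorem}

For $\alpha=1/\SRF\le1$, both mean-square errors are therefore
\begin{equation}\label{eq:srf}
\lesssim_{M,S,\lambda,\tau}\frac{\SRF^{2\lambda-2}}{\lambda_S(X)}\,\frac{\nu^2}{L}.
\end{equation}
This is the super-resolution rate of \cite[Section V]{lzgl}, now without a threshold on $L/\nu^2$ beyond Assumption \ref{assump}.

\section{Cram\'er-Rao lower bound}\label{sec:crb}

As in \cite{stoica,lzgl}, both the support and the amplitudes are unknown parameters in this section.

\begin{theorem}\label{thm:crb}
Let $M\ge2$, let $X$ be positive definite, and let the noise entries be independent circular complex Gaussians of variance $\nu^2$. Suppose that $\omega_k=\omega_1+(k-1)\varepsilon$ for $1\le k\le\lambda$, where $\varepsilon>0$. The other points of $\Omega$ are arbitrary. Then every unbiased estimator $(\hat\omega_1,\dots,\hat\omega_S)$ satisfies
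\[
\E|\hat\omega_1-\omega_1|^2\ge\frac{\lambda^2}{2(2\pi)^{2\lambda}}\,
\frac{(\varepsilon(M-1))^{2-2\lambda}\,\nu^2}{L(M-1)^3\|X\|_2}.
\]
\end{theorem}

The proof is in Section \ref{sec:pfcrb}. By the convention of \cite{lzgl}, an unbiased estimator is indexed so as to realize the matching distance. The left side is then at most $\E\md(\hat\Omega,\Omega)^2$, and we recover \cite[Theorem VI.3]{lzgl}. For $\varepsilon=\Delta$, the lower bound agrees with \eqref{eq:srf} in its dependence on $\SRF$, $\nu$ and $L$.

\section{Conclusion and discussion}\label{sec:concl}

A single spectral-norm estimate of the residual controls the signal space, MUSIC, and ESPRIT in both SNR regimes. Its proof does not use the Fourier structure of $\Phi$, so it applies to any array whose sensing matrix has full column rank. We have not determined the best dependence on $S$ in Theorem \ref{thm:esprit}(a). Proposition \ref{prop:counter} shows that the factor in front of $1/\xi$ must in general be at least linear in $S$.

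\section{Proofs}\label{sec:proofs}

\subsection{Preparation and proof of Theorem \ref{thm:res}}\label{sec:pfres}

We use one textbook fact about random matrices \cite[Theorem 4.6.1]{vershynin}. Let $W\in\R^{m\times n}$ have independent rows, and suppose that the inner product of each row with each unit vector is of class $\calG_{1,\tau}$. Then for $u\ge0$, with probability at least $1-2e^{-u^2}$,
\begin{equation}\label{eq:rmt}
\sup_{\|w\|=1}\big|\,\|Ww\|-\sqrt m\,\big|\lesssim_\tau\sqrt n+u .
\end{equation}
The same holds for $Z\in\C^{m\times n}$ with independent rows $r$ such that $\sqrt2\re(rw)$ is of class $\calG_{1,\tau}$ for each unit $w\in\C^n$. Indeed, $W=\sqrt2\,[\re Z,\ \im Z]$ satisfies the real hypothesis, and $Z$ is $W$ composed with the isometry $w\mapsto(w,iw)/\sqrt2$.

The matrix $V:=X_L^*X^{-1/2}$ has orthonormal columns. Put $G:=E_LV$. A linear combination of independent real $\calG_{1,\tau}$ variables with a unit coefficient vector is again $\calG_{1,\tau}$. Hence \eqref{eq:rmt} applies to the $M\times S$ matrix $\sqrt L\,G/\nu$ and to the $L\times M$ matrix $\sqrt L\,E_L^*/\nu$. Take $u=\sqrt{tM}$ with $t\ge1$. With probability at least $1-4e^{-tM}$, we obtain
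\begin{equation}\label{eq:noise}
\|G\|_2\le\nu\delta,\qquad\|E_LE_L^*-\nu^2I\|_2\le\nu^2(2\delta+\delta^2),
\end{equation}
where $\delta:=c_\tau\sqrt{tM/L}$ and $c_\tau$ depends only on $\tau$.

\begin{proof}[Proof of Theorem \ref{thm:res}]
Assume \eqref{eq:noise}. Since $E_LX_L^*=GX^{1/2}$, completing the square gives
\begin{equation}\label{eq:square}
\hat Y-\nu^2I=AA^*+N,
\end{equation}
where
\[
A:=\Phi X^{1/2}+G,\qquad N:=E_LE_L^*-\nu^2I-GG^*.
\]
The matrix $AA^*$ is positive semidefinite of rank at most $S$. By Weyl's inequality, the last $M-S$ eigenvalues of \eqref{eq:square} have modulus at most $\|N\|_2$. Since $Q:=I-P_{\hat U}$ projects onto their eigenvectors, we have $\|Q(AA^*+N)\|_2\le\|N\|_2$. Therefore
\begin{equation}\label{eq:weyl}
\|QAA^*\|_2\le2\|N\|_2\le4\nu^2\delta(1+\delta).
\end{equation}
The left side is at least $\sigma_S(A)\|QA\|_2$, and also at least $\|QAA^*Q\|_2=\|QA\|_2^2$. If $\delta\le1/2$, then Assumption \ref{assump}(d) gives $\sigma_S(A)\ge\nu-\nu\delta\ge\nu/2$, so $\|QA\|_2\le12\nu\delta$. If $\delta>1/2$, then $\|QA\|_2^2\le12\nu^2\delta^2$. In both cases,
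\[
h\sqrt{\lambda_S(X)}\le\|Q\Phi X^{1/2}\|_2\le\|QA\|_2+\|G\|_2\le13\nu\delta .
\]
This is \eqref{eq:tail} with $C_\tau:=(26c_\tau)^2$.

In terms of $\zeta:=4\xi h^2/(C_\tau\sigma_S^2(\Phi))$, inequality \eqref{eq:tail} reads $\PP(\zeta>t)\le4e^{-tM}$. Thus
\begin{equation}\label{eq:zeta}
\E(\zeta1_{\zeta>1})=\PP(\zeta>1)+\int_1^\infty\PP(\zeta>t)\,dt\le8e^{-M}.
\end{equation}
Hence $\E\zeta\le1+8/e<4$, which is \eqref{eq:mean}.
\end{proof}

\subsection{Preparation and proof of Theorem \ref{thm:esprit}}\label{sec:pfesprit}

The first lemma combines the change of basis of \cite{hl} with the usual Bauer--Fike and continuity argument \cite[Chapter IV]{stewart}.

\begin{lemma}\label{lem:match}
Let $\eta:=h/\sigma_S(\Phi_0)$. Then $\md(\hat\Omega,\Omega)\le2S\eta$. If $\eta<\Delta/2$, then $\md(\hat\Omega,\Omega)\le\eta$.
\end{lemma}

\begin{proof}
Both $\md(\hat\Omega,\Omega)$ and $\Delta$ are at most $1/2$, so we may assume $\eta<1/4$. Put $H:=(I-P_{\hat U})\Phi$, $K:=\hat U^*\Phi$ and $\hat\Phi:=\Phi-H=\hat UK$. Then $\sigma_S(\hat\Phi_0)\ge\frac34\sigma_S(\Phi_0)>0$, so $K$ and $\hat U_0$ have rank $S$. Using $\Phi_1=\Phi_0D$, we find
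\[
K^{-1}\hat\Psi K=\hat\Phi_0^\dagger\hat\Phi_1=D+F,\qquad F:=\hat\Phi_0^\dagger(H_0D-H_1),
\]
and $\|F\|_2\le8\eta/3<1$.

Let $0\le u\le1$ and $(D+uF)v=\mu v$ with $\|v\|=1$. Then
\[
\min_j|z_j-\mu|\le\|(D-\mu I)v\|\le\|F\|_2 .
\]
So $\mu\ne0$, and its frequency is within $(\arcsin\|F\|_2)/2\pi\le\eta$ of some $\omega_j$. As $u$ goes from $0$ to $1$, the $S$ frequencies therefore move continuously from $\Omega$ to $\hat\Omega$ inside the union of the arcs $[\omega_j-\eta,\omega_j+\eta]$. Each component of this union has length at most $2S\eta$. If $\eta<\Delta/2$, the arcs are disjoint and each frequency stays in its own arc.
\end{proof}

\begin{lemma}\label{lem:kappa}
If $M\ge S+1$, then $\kappa\le2^S$. If also $M\ge S^2$, then $\kappa\le4$.
\end{lemma}

\begin{proof}
Let $p$ be a monic polynomial of degree at most $M-1$ that vanishes at every $z_j$. After multiplying by a power of $z$, write $p(z)=z^{M-1}+\sum_{k<M-1}p_kz^k$. The last row of $\Phi$ is then $-(p_0,\dots,p_{M-2})\Phi_0$. By Cauchy--Schwarz and Parseval, for all $v\in\C^S$,
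\[
\|\Phi v\|^2\le\Big(1+\sum_k|p_k|^2\Big)\|\Phi_0v\|^2\le\max_{|z|=1}|p(z)|^2\,\|\Phi_0v\|^2 .
\]
Thus $\kappa\le\max_{|z|=1}|p(z)|$. The choice $p=\prod_j(z-z_j)$ gives $\kappa\le2^S$, which is all that \eqref{eq:new} requires.

For the second claim we may assume $S\ge2$. Let $T_S$ be the Chebyshev polynomial, and set $c:=\cos(\pi/2S)$ and $g(\theta):=T_S(c\cos(\theta/2))$. Since $T_S$ has the parity of $S$, the formula $q(e^{i\theta})=e^{iS\theta/2}g(\theta)$ defines a polynomial $q$ with leading term $c^Sz^S/2$. From $g(0)=g'(0)=0$ we get $q'(1)=0$. With $x=c\cos(\theta/2)$,
\[
4g'(\theta)^2=(c^2-x^2)T_S'(x)^2\le(1-x^2)T_S'(x)^2=S^2(1-g(\theta)^2).
\]
Hence $|q'(e^{i\theta})|^2=S^2g(\theta)^2/4+g'(\theta)^2\le S^2/4$.

So $f:=2q'/(Sc^S)$ is monic of degree $S-1$, vanishes at $1$, and is bounded by $c^{-S}$ on the unit circle. The polynomial $p(z)=\prod_jz_j^{S-1}f(z/z_j)$ has degree $S(S-1)\le M-1$ and gives $\kappa\le c^{-S^2}$. Because $-y^{-2}\log\cos y$ increases on $(0,\pi/2)$, this bound is largest at $S=2$, where it equals $4$.
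\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:esprit}]
The bounds on $\kappa$ are Lemma \ref{lem:kappa}. Since $\eta=\kappa h/\sigma_S(\Phi)$, part (a) follows from Lemma \ref{lem:match} and \eqref{eq:mean}.

For part (b), note that $\eta^2=\kappa^2C_\tau\zeta/(4\xi)$. The hypothesis gives $\eta<\Delta/2$ whenever $\zeta\le1$. By Lemma \ref{lem:match} and \eqref{eq:zeta},
\[
\E\md(\hat\Omega,\Omega)^2\le\frac{\kappa^2C_\tau}{4\xi}\big(1+32S^2e^{-M}\big)\le\frac{2\kappa^2C_\tau}{\xi},
\]
where we used $S^2e^{-M}\le S^2e^{-S-1}\le4e^{-3}<1/5$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:counter}}\label{sec:pfcounter}

\begin{proof}
Let $a:=e^{i\pi/M}$. Take $z_1=-1$, and let $z_2,\dots,z_S$ be the roots of $z^M=-1$ other than $a$ and $\bar a$.

We first bound $\xi$. The vectors $(z^k)_{k=0}^{M-1}/\sqrt M$ with $z^M=-1$ form an orthonormal basis. In this basis, the first column of $\Phi/\sqrt M$ has coordinates of modulus $2/(M|1+a|)\ge1/M$ at $a$ and $\bar a$. Its other coordinates form a vector $b$ with $\|b\|^2\le1-2/M^2$, and
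\[
\frac{\Phi^*\Phi}{M}=\begin{bmatrix}1&b^*\\ b&I\end{bmatrix}.
\]
The least eigenvalue of this matrix is $1-\|b\|\ge1/M^2$. With $s:=\nu/\sqrt L$, it follows that $\xi\ge1/(Ms)^2$.

Next write $E_L=sZ$, where $Z$ has independent standard complex Gaussian entries. Fix $Z$ and let $s\to0$. Since $L=S$, the empirical signal space is the range of $\Phi+sZ$. The matrix $\Phi_0$ is square, so $\hat\Psi$ is similar to
\[
D+s\,\Phi_0^{-1}(Z_1-Z_0D)+O(s^2).
\]
Its eigenvalue near $-1$ is $-1+s\gamma+O(s^2)$, where $\gamma$ is the $(1,1)$ entry of $\Phi_0^{-1}(Z_1-Z_0D)$. Hence
\[
\liminf_{s\to0}\ \md(\hat\Omega,\Omega)/s\ge|\im\gamma|/2\pi .
\]

The first row of $\Phi_0^{-1}$ lists the coefficients of the Lagrange polynomial $l$ with $l(z_1)=1$ and $l(z_j)=0$ for $j>1$. So $\gamma$ is a circular Gaussian whose variance is the squared norm of the coefficient vector of
\[
p(z):=(z+1)\,l(z)=\frac{|1+a|^2}{2}\,\frac{(z+1)(z^M+1)}{(z-a)(z-\bar a)}.
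\]
Since $|1+a|^2\ge2$,
\[
|p(a)|\ge\frac{M|1+a|}{|a-\bar a|}=\frac{M}{2\sin(\pi/2M)}\ge\frac{M^2}{\pi}.
\]
By Cauchy--Schwarz, $\E|\gamma|^2\ge|p(a)|^2/M\ge M^3/\pi^2$. Fatou's lemma now yields
\[
\liminf_{\nu\to0}\ \xi\cdot\E\md(\hat\Omega,\Omega)^2\ge\frac{1}{M^2}\,\frac{\E|\gamma|^2}{8\pi^2}\ge\frac{M}{8\pi^4}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:crb}}\label{sec:pfcrb}

\begin{proof}
Let $d:=(I-P_\Phi)\phi'(\omega_1)$. Consider the one-parameter family in which $\omega_1$ is replaced by $\omega_1+u$ and $\x(t_\ell)$ by $\x(t_\ell)-u\,x_1(t_\ell)\Phi^\dagger\phi'(\omega_1)$. At $u=0$, the mean of $\y(t_\ell)$ has derivative $x_1(t_\ell)d$. The Fisher information is therefore $2LX_{1,1}\|d\|^2/\nu^2$, and the scalar Cram\'er-Rao inequality gives
\begin{equation}\label{eq:cr}
\E|\hat\omega_1-\omega_1|^2\ge\frac{\nu^2}{2L\|X\|_2\|d\|^2}.
\end{equation}

Choose a unit vector $v$ with $v^*d=\|d\|$. The real function $f(\omega):=\re\big(v^*(I-P_\Phi)\phi(\omega)\big)$ vanishes at $\omega_1,\dots,\omega_\lambda$. Rolle's theorem, in the form of the interpolation remainder, gives
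\[
|f(\omega)|\le\frac{\|f^{(\lambda)}\|_\infty}{\lambda!}\prod_{k=1}^{\lambda}|\omega-\omega_k| .
\]
We also have $|f^{(\lambda)}|\le\|\phi^{(\lambda)}\|\le(2\pi)^\lambda(M-1)^{\lambda+1/2}$. Dividing by $|\omega-\omega_1|$ and letting $\omega\to\omega_1$, we obtain
\[
\|d\|=f'(\omega_1)\le\frac{(2\pi)^\lambda}{\lambda}(M-1)^{\lambda+1/2}\varepsilon^{\lambda-1}.
\]
Inserting this into \eqref{eq:cr} proves the theorem.
\end{proof}

\end{document}
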